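\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hc}{\mathsf{H}}

\title{Asymptotic Equivalence of Circular Log-Gases\\ and Gaussian Sequence Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the experiment in which one configuration of a circular log-gas ($\beta$-ensemble) with $n$ particles is observed and the potential is unknown. The parameter is the equilibrium density, which ranges over a Sobolev ball of smoothness $s$. For every $\beta>0$ and $s>1$ we prove asymptotic equivalence, in Le Cam's sense, to a Gaussian sequence model with variances $2k/\beta$. Equivalence fails for $s\le\max\{1/2,1-2/\beta\}$, so that no threshold below $1$ is valid at all temperatures. For the unitary ensemble, $\beta=2$, equivalence holds if and only if $s>1/2$, and the Le Cam distance is then $n^{1/2-s}$ up to logarithmic factors. The particles cannot be split into independent subsamples. We localize instead with the noise-contaminated pilot estimator of Butucea, Meister and Rohde, and combine it with central limit theorems in total variation and growing dimension, which we derive from loop equations.
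\end{abstract}

\section{Introduction}

Let the data consist of $n$ angles $\theta_1,\ldots,\theta_n\in\T=\mathbb{R}/2\pi\mathbb{Z}$ whose law $\PP_f$ has a density proportional to
\begin{equation}\label{eq:model}
\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^{\beta}\,\prod_{j=1}^n e^{V_f(\theta_j)}\,,\qquad
V_f(x):=-\frac{\beta n}{2\pi}\int_\T\log|e^{ix}-e^{iy}|\,f(y)\,dy\,.
\end{equation}
The inverse temperature $\beta>0$ is known. The function $f$ is unknown; it is the equilibrium density of the gas with respect to $dx/2\pi$. For $\beta=2$, (\ref{eq:model}) describes the spectrum of a unitary matrix $U$ with density proportional to $\exp\{\operatorname{tr}V_f(U)\}$ under Haar measure. Write $f_k:=(2\pi)^{-1}\int e^{ikx}f(x)\,dx$, fix $s,L>0$ and $\rho\in(0,1)$, and put
$$
\Theta:=\Big\{f:\ f_0=1,\ \ \rho\le f\le1/\rho,\ \ \sum_{k\ge1}k^{2s}|f_k|^2\le L\Big\},\qquad
{\cal A}_n:=\big(\T^n,\mathfrak{B}(\T^n),\{\PP_f:f\in\Theta\}\big).
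$$
We compare ${\cal A}_n$ with the experiment ${\cal G}_n$ of observing
\begin{equation}\label{eq:G}
Y_k\,=\,nf_k+\sqrt{2k/\beta}\;\xi_k\,,\qquad k=1,2,\ldots,
\end{equation}
where the $\xi_k$ are independent standard complex Gaussian variables. The paper has two aims.
\begin{itemize}
\item[(i)] We show that ${\cal A}_n$ and ${\cal G}_n$ are asymptotically equivalent at every temperature when $s>1$, and that $1$ is the smallest threshold with this property.
\item[(ii)] For $\beta=2$ we determine the exact range of equivalence, $s>1/2$, and the order of the distance between the experiments up to logarithmic factors.
\end{itemize}

Let $\TV(P,Q):=\sup_A|P(A)-Q(A)|$. The deficiency of one experiment with respect to another is the smallest worst-case total variation error with which a Markov kernel can turn the data of the first into data of the second. The distance $\Delta$ of \cite{LeCam} is the larger of the two deficiencies, and asymptotic equivalence means $\Delta\to0$. In that case every decision problem with bounded loss has the same asymptotic risks in both models. Equivalence to a Gaussian shift is known for regression \citep{BL,Reiss,JMR}, for density and Poisson intensity estimation \citep{Nussbaum,BCLZ,RSH}, locally for ergodic diffusions \citep{DR}, and for stationary, locally stationary and quantum Gaussian time series \citep{GNZ,BMR,NS}. The limits of such results were first exhibited by \cite{BZ}. All these models are built from independent or weakly dependent data. A log-gas is different. Its linear statistics have bounded fluctuations without any normalization, and random thinning destroys this rigidity. Correspondingly, the $L_2$-rate in (\ref{eq:G}) is $n^{-s/(s+1)}$, as opposed to $n^{-s/(2s+1)}$ for independent points. We know of no earlier equivalence theorem for a log-gas, at any temperature or smoothness.

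The closest results are probabilistic. Finitely many linear statistics are asymptotically Gaussian \citep{J88,J98,JM,BLS}, with rates obtained from Stein's method by \cite{Webb}, \cite{LLW} and, in total variation, \cite{AHMP}. For $f\equiv1$, \cite{JL} treat the first $m$ power sums jointly. They reach $m$ almost of order $n^{1/2}$ in total variation when $\beta=2$, and $m=o(n^{2/3})$ in Wasserstein distance for all $\beta$. Equivalence requires more: bounds in total variation and in growing dimension which hold uniformly over a nonparametric family of rough potentials. With $s_\beta:=\max\{1/2,\,1-2/\beta\}$, Theorems \ref{T1}--\ref{T3} give
$$
c\,\min\{1,n^{s_\beta-s}\}\ \le\ \Delta({\cal A}_n,{\cal G}_n)\ \le\ (\log n)^C\cdot
\begin{cases}n^{-(s-1)/(s+2)},&\beta>0,\ 1<s\le3/2,\\ n^{1/2-s},&\beta=2,\ s>1/2,\end{cases}
$$
where the lower bound holds for all $\beta,s>0$. We do not decide the range $s_\beta<s\le1$ for an individual $\beta\ne2$.

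Section \ref{S2} follows the strategy which \cite{BMR} devised for Gaussian covariance models: smooth the parameter, pass to a sufficient statistic of growing dimension, and prove a central limit theorem in total variation. Their key device is to add Gaussian noise to a pilot estimator, which makes it almost independent of the data and thus replaces sample splitting. We need it because, for $\beta\ne2$, the sufficient statistic has a bias which is nonlinear in $f$ and as large as the noise. Their central limit theorem concerns Gaussian quadratic forms and does not apply here; ours rests on loop equations. Section \ref{S3} treats $\beta=2$, and Section \ref{S4} contains the lower bounds. The lemmata are proved in the appendices.

\section{Gaussianization at Arbitrary Temperature}\label{S2}

The constants $c,C>0$ depend only on $(\beta,s,L,\rho)$, and all statements are meant for large $n$. Norms $\|\cdot\|_p$ and the pairing $\langle g,h\rangle=(2\pi)^{-1}\int gh$ refer to $dx/2\pi$. We write $g^{[M]}:=\sum_{|k|\le M}g_ke^{-ikx}$ and $\|g\|_*^2:=\sum_k|k||g_k|^2$. The conjugation operator is $\Hc e^{ikx}:=-i\sgn(k)e^{ikx}$; it has the kernel $\cot((x-y)/2)$. Under $\PP_f$ we put
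$$
\mu:=\sum_j\delta_{\theta_j},\qquad \nu:=\mu-nf\,\frac{dx}{2\pi},\qquad p_k:=\mu(e^{ikx}),\qquad q_k:=\nu(e^{ikx})=p_k-nf_k,
$$
and $D$ denotes the periodic primitive of $\nu$ with mean zero. The symbol $\E_1$ refers to $f\equiv1$. Let $\Theta^*$ consist of the trigonometric polynomials which satisfy the constraints of $\Theta$ with $\rho/2$ in place of $\rho$. If $s>1/2$, then $\|f-f^{[M]}\|_\infty\le CM^{1/2-s}$, so $f^{[M]}\in\Theta^*$ for all $f\in\Theta$ once $M\ge C$.

In Sections \ref{S21}--\ref{S24} we assume $1<s\le3/2$ and choose $m:=\lfloor n^{2/(s+2)}\rfloor$.

\subsection{Loop Equation and Rigidity}\label{S21}

For smooth $\psi$ let $L_\psi:=\sum_j\psi(\theta_j)\,\partial/\partial\theta_j$ and $k_\psi(x,y):=\frac12\{\psi(x)-\psi(y)\}\cot((x-y)/2)$, with $k_\psi(x,x):=\psi'(x)$. Integration by parts in (\ref{eq:model}) gives the loop equation \citep{J98}. For $f\in\Theta^*$ and Lipschitz $F$ on $\T^n$,
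\begin{equation}\label{eq:loop}
\E_f\big[L_\psi F+F\Lambda_\psi\big]=0\,,\qquad
\Lambda_\psi:=\Big(1-\frac\beta2\Big)\mu(\psi')+\frac\beta2\iint k_\psi\,d\mu\,d\mu+\mu(\psi V_f')\,.
\end{equation}
We insert $\mu=\nu+nf\,dx/2\pi$ and use $V_f'=-\frac{\beta n}2\Hc f$, the identity $\langle k_\psi(x,\cdot),f\rangle=\frac12\{\psi\Hc f-\Hc(\psi f)\}(x)$ and the antisymmetry of $\Hc$. The terms of order $n^2$ cancel, and
\begin{equation}\label{eq:Lambda}
\Lambda_\psi=\Big(1-\frac\beta2\Big)\mu(\psi')+\frac\beta2U(\psi)-\frac{\beta n}2\,\nu\big(\Hc(\psi f)\big)\,,\qquad U(\psi):=\iint k_\psi\,d\nu\,d\nu\,.
\end{equation}
For $\psi=e^{iax}$, $a\ge1$, we have $k_\psi=\frac i2\{e^{iax}+e^{iay}\}+i\sum_{b=1}^{a-1}e^{ibx}e^{i(a-b)y}$. As $\nu$ has mass zero,
\begin{equation}\label{eq:U}
U(e^{iax})=i\sum_{b=1}^{a-1}q_bq_{a-b}\,,\qquad U(e^{-iax})=\overline{U(e^{iax})}\,.
\end{equation}
Given a real trigonometric polynomial $g$ with $g_0=0$, choose $\psi_g:=-2\Hc g/(\beta nf)$. The last term of (\ref{eq:Lambda}) becomes $-\nu(g)$, so that
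\begin{equation}\label{eq:stein}
\E_f\big[F\,\{\nu(g)-b_f(g)\}\big]=\E_f\big[L_{\psi_g}F\big]+\E_f\big[F\,R_f(g)\big]\,,
\end{equation}
where
$$
b_f(g):=\Big(1-\frac2\beta\Big)\big\langle g,\Hc(\log f)'\big\rangle\,,\qquad
R_f(g):=\Big(1-\frac\beta2\Big)\nu(\psi_g')+\frac\beta2U(\psi_g)\,.
$$

\begin{lem}\label{L:rem}
If $f\in\Theta^*$ and $g$ have degree at most $M$, then $\|f'\|_\infty\le CM^{1/2}$ and
$$|R_f(g)|\le C\,M^{3/2}n^{-1}\,\|g\|_*\,\big(1+\|D\|_4^2\big)\,.$$
\end{lem}

Everything therefore depends on the size of $D$. We first collect three facts on the uniform case. The last one is needed only in Section \ref{S4}.

\begin{lem}\label{L:null}
Let $f\equiv1$ and $e_r:=\sum_{k=1}^r|p_k|^2/k$. Then:

(a) $\E_1\exp(c\|D\|_4^2/\log n)\le C$.

(b) For each $t<1$ there is $C_t$, depending only on $t$ and $\beta$, such that $\E_1\exp(t\beta e_r/2)\le\exp(C_tr)$ for all $r\ge1$.

(c) $\E_1|p_n|\ge c\,n^{1-2/\beta}$.
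\end{lem}

A change of variables in the manner of \cite{Shch} and \cite{BFG} carries (a) over to all $f$. The point of the next lemma is that it needs barely more than one derivative of $f$.

\begin{lem}\label{L:rig}
It holds that $\sup_{f\in\Theta^*}\E_f\|D\|_4^2\le(\log n)^C$.
\end{lem}

\subsection{Pre-Smoothing and Sufficiency}

Let ${\cal B}_n$ be the experiment with laws $\PP_{f^{[m]}}$, $f\in\Theta$. For $M\ge m$ put $g:=V_{f^{[2M]}}-V_{f^{[M]}}$. Since $(V_f)_k=\beta nf_k/(2|k|)$ for $k\ne0$, we have $\|g\|_*\le CnM^{-s-1/2}$ and $\|g\|_2\le CnM^{-s-1}$. The sum of the two Kullback--Leibler divergences between $\PP_{f^{[2M]}}$ and $\PP_{f^{[M]}}$ equals $\E_{f^{[2M]}}\mu(g)-\E_{f^{[M]}}\mu(g)$. We evaluate both expectations by (\ref{eq:stein}) with $F=1$. By Lemmata \ref{L:rem} and \ref{L:rig}, the sum is at most
$$
\beta n^2\sum_{M<k\le2M}\frac{|f_k|^2}k+C\|g\|_2+(\log n)^C\,\frac{M^{3/2}}n\,\|g\|_*
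\ \le\ Cn^2M^{-2s-1}+(\log n)^CM^{1-s}\,.
$$
Here we used $nM^{-s-1}\le n^2M^{-2s-1}+M^{-1}$. As $V_{f^{[M]}}\to V_f$ uniformly for $M\to\infty$, we may apply Pinsker's inequality and sum over $M=m,2m,4m,\ldots$. This gives
\begin{equation}\label{eq:AB}
\Delta({\cal A}_n,{\cal B}_n)\le Cnm^{-s-1/2}+(\log n)^Cm^{(1-s)/2}\,.
\end{equation}
By the factorization criterion, ${\cal B}_n$ is equivalent to the experiment ${\cal C}_n$ in which only $(p_1,\ldots,p_m)$ is recorded. Likewise, let ${\cal E}_n$ denote the observation of (\ref{eq:G}) for $k\le m$. Replacing the remaining $Y_k$ by pure noise costs the divergence $\frac\beta2n^2\sum_{k>m}|f_k|^2/k$, so that
\begin{equation}\label{eq:EG}
\Delta({\cal E}_n,{\cal G}_n)\le Cnm^{-s-1/2}\,.
\end{equation}

\subsection{A Central Limit Theorem in Total Variation and Growing Dimension}\label{S23}

The following lemma is proved by contaminating the statistic with a tiny amount of Gaussian noise and removing the noise afterwards. It combines Stein's method as in \cite{Gotze} with a regularization argument in the spirit of \cite{BC}. A logarithmic loss of the same kind appears in the HSI inequality of \cite{LNP}.

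\begin{lem}\label{L:CLT}
Let $X$ be a bounded random vector in $\mathbb{R}^d$. Assume that there are an integrable random vector $r$, an integrable random matrix $\tau$, a random variable $\varkappa\in[0,1]$ and a number $B\ge1$ such that
\begin{align}
\E\big[X\cdot\nabla G(X)-\operatorname{tr}\nabla^2G(X)\big]&=\E\big[r\cdot\nabla G(X)+\langle\tau,\nabla^2G(X)\rangle_F\big]\,,\label{eq:S}\\
\max_i\big|\E[\varkappa\,\partial_iG(X)]\big|&\le B\,\|G\|_\infty\label{eq:R}
\end{align}
for all smooth $G$. Then, for $0<\sigma\le1/2$ and with an absolute constant $C$,
$$
\TV\big({\cal L}(X),{\cal N}(0,I_d)\big)\le C\big\{\E|r|+\log(1/\sigma)\,\E\|\tau\|_F+\sigma dB+\E(1-\varkappa)\big\}\,.
$$
\end{lem}

Here $\langle\cdot,\cdot\rangle_F$ and $\|\cdot\|_F$ are the Frobenius product and norm, and $\|\cdot\|_{sp}$ will denote the spectral norm. We always take $\sigma:=\exp(-\log^2n)$, so any $B$ which is polynomial in $n$ is harmless.

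Fix $f\in\Theta^*$ of degree at most $m$. Let $g^1,\ldots,g^{2m}$ enumerate the functions $\sqrt{\beta/k}\,\cos kx$ and $\sqrt{\beta/k}\,\sin kx$, $1\le k\le m$, and define
\begin{equation}\label{eq:X}
X_i:=\nu(g^i)-b_f(g^i)\,,\qquad i=1,\ldots,2m\,.
\end{equation}
Put $J:=\{k\in\mathbb{Z}:0<|k|\le m\}$ and $Q_m:=(q_{a-k})_{k,a\in J}$.

\begin{lem}\label{L:reg}
For any $\beta,s>0$ and $m\le n$, the vector (\ref{eq:X}) satisfies (\ref{eq:R}) with $B=Cn^4$ and some $\varkappa$ such that $\E_f(1-\varkappa)\le\PP_f[\|Q_m\|_{sp}>n\rho/4]$.
\end{lem}

To verify (\ref{eq:S}), note that
$$
L_{\psi_{g^i}}X_l=-\tfrac2\beta\big\langle\Hc g^i,(g^l)'\big\rangle+\tau_{il}=\delta_{il}+\tau_{il}\,,\qquad \tau_{il}:=\nu\big(\psi_{g^i}\,(g^l)'\big)\,.
$$
We apply (\ref{eq:stein}) with $g=g^i$ and $F=\partial_iG(X)$ and sum over $i$. This yields (\ref{eq:S}) with $r_i:=R_f(g^i)$. The map $R_f$ is linear, and $\|\sum_ic_ig^i\|_*^2=\beta|c|^2/2$ for $c\in\mathbb{R}^{2m}$. Hence Lemma \ref{L:rem} gives
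$$|r|\le Cm^{3/2}n^{-1}\big(1+\|D\|_4^2\big)\,.$$
Next put
$$z_a:=\nu(e^{iax}/f)=-\int_\T e^{iax}\{ia/f+(1/f)'\}D\,dx\,.$$
By Parseval's identity and $\|f'\|_\infty\le Cm^{1/2}$, we have $\sum_{|a|\le2m}|z_a|^2\le Cm^2\|D\|_2^2$. If $g^i$ and $g^l$ have the frequencies $k$ and $j$, then $|\tau_{il}|\le Cn^{-1}(j/k)^{1/2}(|z_{j+k}|+|z_{j-k}|)$. Therefore
$$
\|\tau\|_F^2\le Cn^{-2}m^3(\log n)\,\|D\|_2^2\,,\qquad\text{and similarly}\qquad \|Q_m\|_{sp}^2\le2m\sum_{|a|\le2m}|q_a|^2\le Cm^3\|D\|_2^2\,.
$$
Let ${\cal D}_n$ be the experiment of observing
\begin{equation}\label{eq:D}
Y_k=nf_k+\Big(1-\frac2\beta\Big)\,k\,(\log f^{[m]})_k+\sqrt{2k/\beta}\;\xi_k\,,\qquad k=1,\ldots,m\,.
\end{equation}
Lemmata \ref{L:rig}--\ref{L:reg}, applied to $f^{[m]}$, and Markov's inequality show that
\begin{equation}\label{eq:CD}
\Delta({\cal C}_n,{\cal D}_n)\le(\log n)^C\,m^{3/2}/n\,.
\end{equation}

\subsection{Localization by a Contaminated Pilot Estimator}\label{S24}

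Measured against the noise, the middle term of (\ref{eq:D}) has the size $|1-2/\beta|\,\|\log f^{[m]}\|_*$ up to a constant factor. It does not vanish, so it must be estimated and removed. Doing so with an estimator computed from $Y$ would distort the law of $Y$. The device of \citet[Section 2.2]{BMR} avoids this.

Let $Y=(Y_k)_{k\le m}$ come from either ${\cal D}_n$ or ${\cal E}_n$. Put $K:=\lceil n^{1/3}\rceil\le m$, $a:=(f_k)_{k\le K}$ and $\hat a:=(Y_k/n)_{k\le K}$. As $\|(\log f^{[m]})'\|_2\le C$, we have $\E|\hat a-a|^2\le CK^2/n^2$ in both experiments. Let $\eta$ be an independent vector of $K$ independent complex Gaussian variables with variance $1/n$. Conditioning on $Y$ shows that
\begin{equation}\label{eq:pilot}
\TV\big({\cal L}(Y,\hat a+\eta),\,{\cal L}(Y,a+\eta)\big)\le Cn^{1/2}\,\E|\hat a-a|\le Cn^{-1/6}\,.
\end{equation}
For $\tilde a\in\mathbb{C}^K$ define
$$
\tilde f:=1+2\operatorname{Re}\sum_{k\le K}\tilde a_ke^{-ikx}\,,\qquad \ell[\tilde a]:=\log\max\{\tilde f,\rho/2\}\,.
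$$
Our Markov kernel from ${\cal D}_n$ to ${\cal E}_n$ subtracts $(1-2/\beta)\,k\,\ell[\hat a+\eta]_k$ from $Y_k$. The reverse kernel adds the same expression.

By (\ref{eq:pilot}) we may analyse both kernels with $\tilde a=a+\eta$, which is independent of $Y$. Given $\eta$, the output is then Gaussian with the correct covariance. Its mean is off by $\pm(1-2/\beta)ku_k$, where $u:=\ell[\tilde a]-\log f^{[m]}$. The conditional total variation error is thus at most $C\|u\|_*\le C\|u\|_2^{1/2}\|u'\|_2^{1/2}$. The function $t\mapsto\log\max\{t,\rho/2\}$ is Lipschitz, so
$$
\E\|u\|_2\le C\big(K^{-s}+(K/n)^{1/2}\big)\le Cn^{-1/3},\qquad \E\|u'\|_2\le C\big(1+(K^3/n)^{1/2}\big)\le C\,.
$$
The Cauchy--Schwarz inequality yields $\Delta({\cal D}_n,{\cal E}_n)\le Cn^{-1/6}$. We add this to (\ref{eq:AB}), (\ref{eq:EG}) and (\ref{eq:CD}). By the choice of $m$, the three quantities $nm^{-s-1/2}$, $m^{(1-s)/2}$ and $m^{3/2}/n$ all have the order $n^{-(s-1)/(s+2)}\ge n^{-1/7}$. Finally, $\Theta$ shrinks as $s$ grows. We have proved the following result.

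\begin{theo}\label{T1}
Let $\beta>0$, $L>0$ and $\rho\in(0,1)$ be arbitrary. If $s>1$, the log-gas experiment ${\cal A}_n$ and the Gaussian sequence experiment ${\cal G}_n$ are asymptotically equivalent. For $1<s\le3/2$,
$$\Delta({\cal A}_n,{\cal G}_n)\le(\log n)^C\,n^{-(s-1)/(s+2)}\,.$$
\end{theo}

\section{Asymptotic Equivalence of Unitary Ensembles under Minimal Smoothness}\label{S3}

Now let $\beta=2$ and $s>1/2$. The bias vanishes, but we must retain almost $n$ frequencies, and Lemma \ref{L:rig} is no longer available. Put
$$
m:=\lfloor n/\log^6n\rfloor\,,\qquad N:=\lceil\log^2n\rceil\,,\qquad w:=(2N+1)m\,.
$$
Let $\gamma$ be the law under which $q_k=\sqrt k\,\xi_k$ and $q_{-k}=\overline{q_k}$ for $k\ge1$. We write $\Gamma(g):=\sum_{k\ge1}kg_kg_{-k}$.

\subsection{Exponential Moments and Pre-Smoothing}

\begin{lem}\label{L:BO}
Let $f\in\Theta^*$ have degree at most $m$, and put $\epsilon_n:=\exp(-c\log^4n)$.

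(a) Uniformly over complex trigonometric polynomials $h$ of degree at most $w$ with $h_0=0$ and $\sum_k|h_k|\le1$,
$$\E_1e^{\mu(V_f+h)}=e^{\Gamma(V_f+h)}\,\{1+O(\epsilon_n)\}\,.$$

(b) Every polynomial $P$ of degree at most $N+1$ in $(q_k)_{0<|k|\le w}$ satisfies $\E_f|P|^2\le2\,\E_\gamma|P|^2$.
\end{lem}

For real continuous $g$ with $g_0=0$, the classical inequality $\E_1e^{\mu(g)}\le e^{\Gamma(g)}$ holds; see \citet[Section 2.2]{JL}. Moreover $\Gamma(V_f+g)=\Gamma(V_f)+n\langle g,f\rangle+\Gamma(g)$. Together with (a) for $h=0$, this gives, for $f$ as in the lemma,
\begin{equation}\label{eq:subg}
\E_fe^{\nu(g)}\le(1+C\epsilon_n)\,e^{\Gamma(g)}\,.
\end{equation}
Now let $f\in\Theta$ and $g:=V_f-V_{f^{[m]}}$. Under $\PP_{f^{[m]}}$ we have $\mu(g)=\nu(g)$. By Jensen's inequality and (\ref{eq:subg}), the divergence $\mathrm{KL}(\PP_{f^{[m]}}\|\PP_f)$ satisfies
$$
\log\E_{f^{[m]}}e^{\nu(g)}-\E_{f^{[m]}}\nu(g)\le\log\E_{f^{[m]}}e^{\nu(g)}+\log\E_{f^{[m]}}e^{-\nu(g)}\le2n^2\sum_{k>m}\frac{|f_k|^2}k+C\epsilon_n\,.
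$$
Define ${\cal B}_n$, ${\cal C}_n$ and ${\cal E}_n$ as before, with the new value of $m$. Then (\ref{eq:EG}) remains valid, and
\begin{equation}\label{eq:AC2}
\Delta({\cal A}_n,{\cal C}_n)\le Cnm^{-s-1/2}+C\epsilon_n^{1/2}\,.
\end{equation}

\subsection{Gaussian Integration by Parts with a Negligible Error}

Write $\partial_k:=\partial/\partial q_k$ for the Wirtinger derivatives. Under $\gamma$ one has $\E_\gamma[q_kG-|k|\partial_{-k}G]=0$. The next lemma says that this identity almost holds under $\PP_f$. It is proved in Appendix \ref{AppA} by letting the vector field in the loop equation depend on the configuration.

\begin{lem}\label{L:ibp}
Let $f\in\Theta^*$ have degree at most $m$, and let $k_0\in J$. There are polynomials $\zeta$ and $\zeta_k$, $k\in J$, of degree at most $N+1$ in $(q_j)_{0<|j|\le w}$, with $L_2(\gamma)$-norms at most $\exp(-c\log^2n)$, such that
$$
\E_f\big[q_{k_0}G-|k_0|\,\partial_{-k_0}G\big]=\E_f[\zeta G]+\sum_{k\in J}\E_f[\zeta_k\,\partial_{-k}G]
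$$
for every smooth function $G$ of $q_1,\ldots,q_m$.
\end{lem}

In the real coordinates (\ref{eq:X}), the operator on the left side of (\ref{eq:S}) equals $\sum_{k\in J}(q_k-|k|\partial_{-k})\partial_k$. We apply Lemma \ref{L:ibp} to $\partial_{k_0}G$, sum over $k_0$ and take real parts. By Lemma \ref{L:BO}(b), this gives (\ref{eq:S}) with
$$\E_f|r|+\E_f\|\tau\|_F\le n^C\exp(-c\log^2n)\,.$$

It remains to control $Q_m$. It is a principal submatrix of a Toeplitz matrix, so
$$\|Q_m\|_{sp}\le\sup_x\Big|\sum_{|j|\le2m}q_je^{-ijx}\Big|\,.$$
For fixed $x$ the sum equals $\nu(g)$ for a real $g$ with $g_0=0$ and $\Gamma(g)\le3m^2$. By Bernstein's inequality for trigonometric polynomials, the supremum is at most twice the maximum over $Cm$ equidistant points. Hence (\ref{eq:subg}) yields
$$\PP_f\big[\|Q_m\|_{sp}>n\rho/4\big]\le Cm\exp(-cn^2/m^2)\,.$$
Lemmata \ref{L:CLT} and \ref{L:reg} now give $\Delta({\cal C}_n,{\cal E}_n)\le\exp(-c\log^2n)$. Combining this with (\ref{eq:EG}) and (\ref{eq:AC2}) proves our second result.

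\begin{theo}\label{T2}
For $\beta=2$ and $s>1/2$, the experiments ${\cal A}_n$ and ${\cal G}_n$ are asymptotically equivalent, and
$$\Delta({\cal A}_n,{\cal G}_n)\le C\,n^{1/2-s}(\log n)^{6s+3}\,.$$
\end{theo}

\section{Asymptotic Nonequivalence}\label{S4}

There are two obstructions. Far above the frequency $n$, the gas carries less information than ${\cal G}_n$. At the frequency $n$ itself, a cold gas carries more. Both are detected by binary subexperiments. For $\lambda>0$, the quantity $\int\min\{\lambda\,dP_0,dP_1\}$ is a weighted testing risk, so its values in the two experiments differ by at most $(\lambda+1)\Delta$.

\subsection{High Frequencies}

By \citet[Theorem 1]{JM}, $\E_1|p_j|^2\le Cj$ for $1\le j\le M:=\lfloor n/2\rfloor$. As the Fej\'er kernel is nonnegative, every integer $k_0$ satisfies
$$
\sum_{|j|<M}\Big(1-\frac{|j|}M\Big)|p_{k_0+j}|^2\le\sum_{|j|<M}\Big(1-\frac{|j|}M\Big)|p_j|^2\,.
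$$
The right side has expectation at most $Cn^2$, and the weights sum to $M$. Hence, for each integer $K\ge1$, there is $k\in[Kn,(K+2)n]$ with $\E_1|p_k|^2\le C_1n$, where $C_1$ does not depend on $K$.

Compare $f\equiv1$ with $f=1+2a\cos kx$, where $t:=na\sqrt{\beta/k}\in(0,1]$. We use the functional
$$
{\cal J}:=\int\min\{2dP_0,dP_1\}-\int\min\{dP_0,dP_1\}=\E_{P_0}\min\big\{1,(dP_1/dP_0-1)_+\big\}\,.
$$
In ${\cal G}_n$ the likelihood ratio is $\exp(tZ-t^2/2)$ with a standard normal $Z$. Thus ${\cal J}\ge\PP[Z\ge1]\,t/2\ge t/14$.

In ${\cal A}_n$ it is $e^{uS}/\E_1e^{uS}$ with $S:=\operatorname{Re}p_k$ and $u:=\beta na/k$. Since $\E_1S=0$, the denominator is at least one. Thus ${\cal J}\le2u\,\E_1|S|\le2t(\beta C_1/K)^{1/2}$.

Fix $K$ so large that the last bound is at most $t/28$. Then $\Delta\ge t/140$ whenever $f\in\Theta$. This is the case for $t=c\min\{1,n^{1/2-s}\}$ with a small constant $c$.

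\subsection{The Crystal Frequency}

Let $\beta>4$ and $s>1/2$. That the density correlations at wave number $n$ decay with the exponent $4/\beta$ goes back to \cite{Haldane}. All we need is Lemma \ref{L:null}(c).

For $a:=cn^{-s}$, the functions $f_\pm:=1\pm2a\cos nx$ belong to $\Theta$. Put $S:=\operatorname{Re}p_n$. By rotation invariance, $S$ is symmetric under $\PP_1$ and $\E_1|S|=(2/\pi)\E_1|p_n|$. Since $\cosh y\le1+\sinh y$ and $\sinh y\ge y$ for $y\ge0$,
$$
\TV(\PP_{f_+},\PP_{f_-})=\frac{\E_1\sinh|\beta aS|}{\E_1\cosh|\beta aS|}\ge\frac{\beta a\,\E_1|S|}{1+\beta a\,\E_1|S|}\ge c\min\{1,n^{1-2/\beta-s}\}\,.
$$
The corresponding distance in ${\cal G}_n$ is at most $Cn^{1/2-s}$, which is of smaller order. The two subsections together establish the following theorem.

\begin{theo}\label{T3}
For all $\beta,s,L>0$ and $\rho\in(0,1)$,
$$\Delta({\cal A}_n,{\cal G}_n)\ge c\,\min\{1,n^{s_\beta-s}\}\,,\qquad s_\beta=\max\{1/2,\,1-2/\beta\}\,.$$
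In particular, for $\beta=2$ equivalence holds if and only if $s>1/2$, and for every $s<1$ it fails at all sufficiently large $\beta$.
\end{theo}

\appendix

\section{Polynomial Vector Fields}\label{AppA}

This appendix proves Lemma \ref{L:ibp}. We use the standard representation of loop equations by creation and annihilation operators.

Equip the polynomials in $(q_k)_{k\ne0}$ with the inner product $(P,P'):=\E_\gamma P\overline{P'}$. The operator $A_k:=|k|\partial_k$ has the adjoint $A_k^*=q_k-|k|\partial_{-k}$, so multiplication by $q_k$ equals $A_k^*+A_{-k}$. The Wick monomials $A_{k_1}^*\cdots A_{k_d}^*1$ form an orthogonal basis. Such a monomial has \emph{degree} $d$ and \emph{weight} $|k_1|+\cdots+|k_d|$. The weight is its eigenvalue under $\sum_kA_k^*A_k$. We call $k\ne0$ \emph{low} if $k\in J$, and \emph{high} otherwise. We identify $p_j$ with $nf_j+q_j$, where $q_0=0$.

\medskip\noindent{\it The loop equation.}
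Let $a\ne0$, and let $F$ be a smooth function of finitely many $q_k$. Put $I_a:=\{k\ne0:|k-a/2|\le K\}$ with $K$ large. For $\psi=e^{iax}$ we have $L_\psi F=-i\sum_kk\,p_{a-k}\partial_{-k}F$. By (\ref{eq:Lambda}) and (\ref{eq:U}),
$$\Lambda_\psi=i\sum_{k\in I_a}\sgn(k)\,q_k\,p_{a-k}\,,$$
because the terms $q_kq_{a-k}$ with indices of opposite signs cancel in pairs. Since $\partial_{-k}p_{a-k}=0$, equation (\ref{eq:loop}) reads
\begin{equation}\label{eq:loop2}
\sum_{k\in I_a}\sgn(k)\,\E_f\big[A_k^*(p_{a-k}F)\big]=0\,.
\end{equation}
For large $K$, increasing $K$ only adds pairs of indices $\{k,a-k\}$ whose contributions $\pm q_kq_{a-k}F$ cancel identically.

\medskip\noindent{\it The space of vector fields.}
A \emph{field} is a family $v=(v_a)_{a\ne0}$ of polynomials, only finitely many of which are nonzero. We put $(v,v'):=\sum_a(v_a,v_a')$. A Wick monomial placed in the component $a$ has the \emph{grade} $|a|$ plus its weight. The fields of a given grade form a finite-dimensional space.

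For a polynomial $\Psi$, let $\nabla\Psi$ be the field with components $\sgn(k)A_k\Psi$ for high $k$ and zero for low $k$. Let ${\cal H}$ be the space of fields whose low components are arbitrary and whose high part equals some $\nabla\Psi$. This space is the orthogonal sum of its pieces of fixed grade and degree. Hence the orthogonal projection $\Pi$ onto ${\cal H}$ preserves grade and degree. On ${\cal H}$ consider the Hermitian form
$$
t(v,v'):=\sum_{a,k\ne0}(p_{a-k}v_a,v_k')=(Tv,v')+(Sv,v')+(v,Sv')\,,
$$
where
$$(Tv)_k:=n\sum_af_{a-k}v_a\,,\qquad (Sv)_a:=\sum_{k\ne0,a}A_{a-k}v_k\,.$$
The Toeplitz operator $T$ satisfies $n\rho/2\le T\le2n/\rho$. It preserves the degree and changes the grade by at most $m$.

The operator $S$ lowers the degree by one. Its $(a,k)$ term lowers the grade by $|k|+|a-k|-|a|$. This number is zero if $k$ and $a-k$ have the same sign, and it is at most $2m$ if one of them is low. For $v\in{\cal H}$ the remaining terms cancel, since
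$$\sgn(k)A_{a-k}A_k\Psi+\sgn(a-k)A_kA_{a-k}\Psi=0$$
when $k$ and $a-k$ are high and have opposite signs. So on ${\cal H}$ the operator $S$ lowers the grade by an amount between $0$ and $2m$. If $v$ has grade at most $w$, then at most $2w$ of its components are nonzero, and
$$
\|Sv\|^2\le2w\sum_k\sum_j\|A_jv_k\|^2\le2w^2\|v\|^2\,.
$$
Consequently $\Pi S$ has an adjoint on ${\cal H}$, and ${\cal M}:=\Pi T+\Pi S+(\Pi S)^*$ satisfies $({\cal M}v,v')=t(v,v')$ on ${\cal H}$. The operator ${\cal M}$ raises the grade by at most $2m$ and the degree by at most one. On fields of grade at most $w-2m$ we have $\|({\cal M}-\Pi T)v\|\le3w\|v\|$.

\medskip\noindent{\it Approximate inversion.}
Let $e^0\in{\cal H}$ have the constant $1$ in the component $k_0$ and zero elsewhere. Define
$$e^{j+1}:=e^j-\frac{\rho}{2n}\,{\cal M}e^j\,.$$
Then $e^j$ has grade at most $(2j+1)m$ and degree at most $j$. As $w/n\to0$, we obtain for $j<N$
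$$
\|e^{j+1}\|\le\Big(1-\frac{\rho^2}4+\frac{3\rho w}{2n}\Big)\|e^j\|\le\Big(1-\frac{\rho^2}8\Big)\|e^j\|\,.
$$
Put $\varepsilon:=e^N$ and $v:=\frac\rho{2n}\sum_{j<N}e^j$. Then ${\cal M}v=e^0-\varepsilon$ and $\|\varepsilon\|\le\exp(-c\log^2n)$.

We apply (\ref{eq:loop2}) to $F=v_aG$ and sum over $a$. Testing ${\cal M}v=e^0-\varepsilon$ against fields with only low components gives
$$\sum_ap_{a-k}v_a=\delta_{kk_0}-\varepsilon_k\,,\qquad k\in J\,.$$
For high $k$, the operator $A_k^*$ commutes with multiplication by $G$. The high terms therefore contribute $\E_f[GP]$, with the polynomial
$$P:=\sum_a\ \sum_{k\in I_a,\,|k|>m}\sgn(k)A_k^*(p_{a-k}v_a)\,.$$
This polynomial does not depend on the large number $K$. So for every polynomial $\Psi$ we may enlarge $K$ and obtain $(P,\Psi)=t(v,\nabla\Psi)=-(\varepsilon,\nabla\Psi)$. This means that $P=-\sum_{|k|>m}\sgn(k)A_k^*\varepsilon_k$. Altogether,
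$$
\sgn(k_0)\,\E_f[A_{k_0}^*G]=\sum_k\sgn(k)\,\E_f[A_k^*(\varepsilon_kG)]=\E_f[P'G]-\sum_{k\in J}k\,\E_f[\varepsilon_k\partial_{-k}G]\,,
$$
where $P':=\sum_k\sgn(k)A_k^*\varepsilon_k$. The polynomial $P'$ has weight at most $w$ and degree at most $N+1$. Moreover
$$\|P'\|^2=\sum_k(\varepsilon_k,\sgn(k)A_kP')\le w^{1/2}\,\|\varepsilon\|\,\|P'\|\,.$$
The lemma follows with $\zeta:=\sgn(k_0)P'$ and $\zeta_k:=-\sgn(k_0)\,k\,\varepsilon_k$, after decreasing $c$.\hfill$\square$

\section{Proofs of the Lemmata}

\noindent{\it Proof of Lemma \ref{L:rem}}:
As $s\ge1$, the Cauchy--Schwarz inequality gives $\|f'\|_\infty\le CM^{1/2}$. By Bernstein's inequality and $f\ge\rho/2$, we get $\|(1/f)^{(j)}\|_\infty\le CM^{j-1/2}$ for $j=1,2,3$. Furthermore $\|\Hc g\|_2\le\|g\|_*$ and $\|(\Hc g)^{(j)}\|_2\le M^{j-1/2}\|g\|_*$ for $j\ge1$. The product rule yields
\begin{equation}\label{eq:psi}
\|\psi_g^{(j)}\|_2\le CM^{j-1/2}n^{-1}\|g\|_*\,,\qquad j=1,2,3\,.
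\end{equation}
In particular $|\nu(\psi_g')|\le2\pi\|\psi_g''\|_2\|D\|_2$ obeys the claimed bound.

For $2^l\le a<2^{l+1}$, the sum in (\ref{eq:U}) is the $a$th Fourier coefficient of $G_l^2$, where $G_l:=\sum_{b=1}^{2^{l+1}}q_be^{-ibx}$. Now $G_l$ is $2\pi$ times the derivative of $\sum_{b=1}^{2^{l+1}}D_be^{-ibx}$. The inequalities of Bernstein and M.~Riesz give $\|G_l\|_4\le C2^l\|D\|_4$. By Parseval's identity,
$$
|U(\psi)|\le C\|D\|_4^2\sum_{l\ge0}4^l\Big(\sum_{2^l\le|a|<2^{l+1}}|\psi_a|^2\Big)^{1/2}\le C\|D\|_4^2\big(M\|\psi'\|_2+M^{-1}\|\psi'''\|_2\big)\,,
$$
where we split the sum at $2^l=M$. It remains to insert (\ref{eq:psi}).\hfill$\square$

\bigskip\noindent{\it Proof of Lemma \ref{L:null}}:
We use the following representation of \cite{KN}; see also \cite{KS}. Let $\alpha_0,\alpha_1,\ldots$ be independent and rotation invariant, with $|\alpha_j|^2\sim\mathrm{Beta}(1,\beta(j+1)/2)$. Let $\omega$ be independent of them and uniform on the unit circle. Define the finite Blaschke products
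$$W_0(z):=z\,,\qquad W_{j+1}:=z\,\frac{W_j-\overline{\alpha_j}}{1-\alpha_jW_j}\,.$$
Then the angles under $\PP_1$ can be realized in such a way that, for $|z|<1$,
\begin{equation}\label{eq:KN}
-\sum_{k\ge1}\frac{\overline{p_k}}kz^k=\sum_{j=1}^n\log(1-ze^{-i\theta_j})=\sum_{j=0}^{n-2}\log(1-\alpha_jW_j)+\log(1-\omega W_{n-1})\,.
\end{equation}
The arguments for (a) and (b) follow ideas of \cite{NV} and \cite{CN}.

(a) For almost every $x$, $-\pi D(x)$ is the imaginary part of (\ref{eq:KN}) at $z=e^{ix}$. The last term contributes at most $\pi/2$. Given the past, the $j$th term of the sum contributes a symmetric variable bounded by $\pi|\alpha_j|/2$, and $\PP[|\alpha_j|>y]\le e^{-\beta(j+1)y^2/2}$. Hence $D(x)$ is sub-Gaussian with variance proxy $C\log n$. By Jensen's inequality, $\E_1\|D\|_4^{2l}\le(Cl\log n)^l$ for all integers $l\ge1$, which gives (a).

(b) Let $Z_j\in\mathbb{C}^r$ collect the Taylor coefficients of the orders $1,\ldots,r$ of $\sum_{l<j}\log(1-\alpha_lW_l)$. By rotation invariance, $(Z_j)$ is a martingale. Averaging over the phase of $\alpha_j$ shows that
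$$\E|W_{j+1}(z)|^2\le|z|^2\big(\E|W_j(z)|^2+\E|\alpha_j|^2\big)\,.$$
So on $|z|=1/2$ we have $\E|W_j|^2\le C/(j+1)$ and $\E|\log(1-\alpha_jW_j)|^2\le C/(j+1)^2$. Therefore $Z_j$ converges in $L_2$ to some $Z_\infty$, and the last term of (\ref{eq:KN}) tends to zero in $L_2$ on that circle. By \cite{JM}, $(p_k)_{k\le r}$ converges in law to $(\sqrt{2k/\beta}\,\xi_k)_{k\le r}$. Hence $Z_\infty$ has the law of $(\sqrt{2/(\beta k)}\,\xi_k)_{k\le r}$. For $0<t'<1$, the conditional Jensen inequality gives
$$
\E\exp\Big(\frac{t'\beta}2\sum_{k\le r}k|Z_{n-1,k}|^2\Big)\le(1-t')^{-r}\,.
$$
By subordination, the squared moduli of the Taylor coefficients of $\log(1-\omega W_{n-1})$ sum to at most $\pi^2/6$. Thus $e_r^{1/2}\le(\sum_{k\le r}k|Z_{n-1,k}|^2)^{1/2}+Cr^{1/2}$. Any $t'\in(\max\{t,0\},1)$ now yields (b).

(c) Expanding in powers of $\alpha_j$ gives $\E[W_{j+1}\mid W_j]=z(1-\E|\alpha_j|^2)W_j$. Multiply (\ref{eq:KN}) by $\overline\omega$, take expectations and compare the coefficients of $z^n$. We obtain
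$$
\E_1|p_n|\ge\big|\E[\overline{\omega}\,\overline{p_n}]\big|=n\prod_{j=1}^{n-1}\frac{\beta j}{\beta j+2}\ge c\,n^{1-2/\beta}\,.
$$
\hfill$\square$

\bigskip\noindent{\it Proof of Lemma \ref{L:rig}}:
Let $\Phi(x):=\int_0^xf$, $\Psi:=\Phi^{-1}$ and $u:=\Psi'$. In this proof, $\nu$, $D$ and $e_r$ refer to the points $\Phi(\theta_j)$ and the uniform density. The original primitive is $D\circ\Phi$ minus its mean, so it suffices to bound the new one.

{\it Change of variables.} Define the smooth kernel
$$\ell(x,y):=\log\frac{|e^{i\Psi(x)}-e^{i\Psi(y)}|}{|e^{ix}-e^{iy}|}\,.$$
It satisfies $\ell(x,x)=\log u(x)$ and $\beta n\langle\ell(x,\cdot),1\rangle=-V_f(\Psi(x))$. By the second identity the potential cancels, and the new points have the density $e^G/\E_1e^G$ with respect to $\PP_1$, where
$$
G:=\frac\beta2\,Q(D,D)+\Big(1-\frac\beta2\Big)\nu(\log u)\,,\qquad Q(D,\tilde D):=\iint S(x,y)D(x)\tilde D(y)\,dx\,dy
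$$
and
$$
S(x,y):=\partial_x\partial_y\ell(x,y)=\frac{u(x)u(y)}{|e^{i\Psi(x)}-e^{i\Psi(y)}|^2}-\frac1{|e^{ix}-e^{iy}|^2}\,.
$$

{\it Regularity of the kernel.} We have $\rho/2\le u\le2/\rho$ and $u'=-u^3\,f'\circ\Psi$, so $u$ is bounded in the Sobolev space $H^1$. The space $H^{s-1}$ is stable under bi-Lipschitz substitutions and under multiplication by $H^1$. Hence $\|u\|_{H^s}\le C$. In particular $|\nu(\log u)|\le C\|D\|_4$.

Let $\bar u(x)$ be the mean of $u$ between $x$ and $x+h$. For $|h|\le\pi\rho/2$,
$$
S(x,x+h)=\frac{\bar u\,\{u(x)+u(x+h)-2\bar u\}+\{u(x)-\bar u\}\{u(x+h)-\bar u\}}{\bar u^2h^2}+O(1)\,,
$$
and $S(x,x+h)$ is bounded for $\pi\rho/2<|h|\le\pi$. The first bracket is obtained from $u$ by a Fourier multiplier of size $O(\min\{1,k^2h^2\})$, so its $L_2$-norm is at most $C|h|^s$. Each of the other two brackets is $O(|h|^{1/2})$ in $L_\infty$ and $O(|h|)$ in $L_2$. As $s\le3/2$, it follows that $\|S(\cdot,\cdot+h)\|_2\le C|h|^{s-2}$. This is integrable in $h$, so
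$$|Q(D,\tilde D)|\le C\|D\|_4\|\tilde D\|_4\,.$$

Split $S$ by a smooth cut-off at $|h|\asymp\delta$. The part near the diagonal contributes at most $C\delta^{s-1}\|D\|_4\|\tilde D\|_4$. The $x$-derivative of the other part has $L_2(\T^2)$-norm at most $C\delta^{-3}$. We apply this to $Q(D-D^{[r]},D+D^{[r]})$. We have $\|D^{[r]}\|_4\le C\|D\|_4$, and $D-D^{[r]}$ has a primitive of $L_2$-norm at most $\|D\|_2/r$. With $\delta:=r^{-1/4}$ we obtain
\begin{equation}\label{eq:Qr}
\big|Q(D,D)-Q(D^{[r]},D^{[r]})\big|\le C\,r^{-(s-1)/4}\,\|D\|_4^2\,.
\end{equation}

{\it Positivity.} For smooth periodic $g$, Douglas' formula for the logarithmic energy states that
$$
{\cal I}(g):=-\iint\log|e^{ix}-e^{iy}|\,dg(x)\,dg(y)=\frac12\iint\frac{|g(x)-g(y)|^2}{|e^{ix}-e^{iy}|^2}\,dx\,dy\,.
$$
As $\Phi$ is bi-Lipschitz, ${\cal I}(g\circ\Phi)\ge c_0\,{\cal I}(g)$ with some $c_0=c_0(\rho)\in(0,1)$. Moreover ${\cal I}(D^{[r]})=e_r$. Hence
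$$Q(D^{[r]},D^{[r]})={\cal I}(D^{[r]})-{\cal I}(D^{[r]}\circ\Phi)\le(1-c_0)\,e_r\,.$$

{\it Conclusion.} Choose $r:=\lceil(\log n)^{8/(s-1)}\rceil$. By (\ref{eq:Qr}) and $\|D\|_4\le\|D\|_4^2/\log^2n+\log^2n$,
$$
G\le(1-c_0)\,\beta e_r/2+C\|D\|_4^2/\log^2n+C\log^2n\,.
$$
On the other hand, Lemma \ref{L:null}(a) gives $\log\E_1e^G\ge\E_1G\ge-C\log n$. We apply H\"older's inequality with the exponent $(1-c_0/2)/(1-c_0)$ and use Lemma \ref{L:null}(a) and (b). This gives
$$
\E_f\exp\big(\|D\|_4^2/\log^2n\big)\le e^{C\log^2n}\;\E_1\exp\big\{(1-c_0)\beta e_r/2+C\|D\|_4^2/\log^2n\big\}\le e^{Cr}\,.
$$
By Jensen's inequality, $\E_f\|D\|_4^2\le Cr\log^2n$.\hfill$\square$

\bigskip\noindent{\it Proof of Lemma \ref{L:CLT}}:
Let $Z$ and $Z'$ be independent ${\cal N}(0,I_d)$ vectors, independent of all other variables. For a Borel set $A$ put
$$h_t(x):=\PP[e^{-t}x+s_tZ\in A]\,,\qquad s_t^2:=1-e^{-2t}+\sigma^2\,.$$
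This is the Ornstein--Uhlenbeck semigroup applied to $h_0$. Therefore $G:=\int_0^\infty\{h_t-\E h_0(Z)\}\,dt$ solves
$$x\cdot\nabla G-\operatorname{tr}\nabla^2G=h_0-\E h_0(Z)\,.$$
The derivatives of $h_t$ are Hermite coefficients of an indicator function. By Bessel's inequality, $|\nabla h_t|\le e^{-t}/s_t$ and $\|\nabla^2h_t\|_F\le\sqrt2\,e^{-2t}/s_t^2$. Hence $|\nabla G|\le\pi/2$ and $\|\nabla^2G\|_F\le\log(1+\sigma^{-2})$. Now (\ref{eq:S}) gives
$$
\TV\big({\cal L}(X+\sigma Z'),{\cal L}(Z+\sigma Z')\big)\le\tfrac\pi2\,\E|r|+\log(1+\sigma^{-2})\,\E\|\tau\|_F\,.
$$
To remove the noise, let $0\le G\le1$ be smooth. By (\ref{eq:R}), $|\E[\varkappa\{G(X+y)-G(X)\}]|\le B\sum_i|y_i|$ for all $y\in\mathbb{R}^d$. Thus
$$\TV\big({\cal L}(X+\sigma Z'),{\cal L}(X)\big)\le\sigma dB+\E(1-\varkappa)\,.$$
The same argument applies to $Z$, with $\varkappa=B=1$.\hfill$\square$

\bigskip\noindent{\it Proof of Lemma \ref{L:reg}}:
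Let $\lambda$ be the smallest eigenvalue of the Hermitian matrix $P:=(p_{a-k})_{k,a\in J}$, and put $\varkappa:=\min\{1,(\lambda-1)_+\}$. Since $f\ge\rho/2$, we have $\lambda\ge n\rho/2-\|Q_m\|_{sp}$. This gives the bound on $\E_f(1-\varkappa)$.

Fix $k_0\in J$. Let $v\in\mathbb{C}^J$ be $\varkappa$ times the $k_0$th column of $P^{-1}$, with $v:=0$ on $\{\lambda\le1\}$. Then $v$ is Lipschitz on $\T^n$ and $|v|\le1$. Write $L_a$ and $\Lambda_a$ for the objects in (\ref{eq:loop}) with $\psi=e^{iax}$, $a\in J$. The entries of $P$ have derivatives of size at most $2mn$ along the real and imaginary parts of $L_a$, so $|L_av|\le Cm^2n$ almost everywhere. Also $|\Lambda_a|\le Cmn^2$, directly from (\ref{eq:loop}).

For a smooth function $G$ of $X$ we have, with $\partial_k=\partial/\partial q_k$,
$$
\sum_{a\in J}v_aL_aG=-i\sum_{k\in J}k\,(Pv)_k\,\partial_{-k}G=-ik_0\,\varkappa\,\partial_{-k_0}G\,.
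$$
Applying (\ref{eq:loop}) to $F=v_aG$ yields
$$
|k_0|\,\big|\E_f[\varkappa\,\partial_{-k_0}G]\big|\le\|G\|_\infty\sum_{a\in J}\E_f\big|L_av_a+v_a\Lambda_a\big|\le Cn^4\|G\|_\infty\,.
$$
The partial derivatives in the coordinates (\ref{eq:X}) are $\sqrt{k/\beta}\,(\partial_k+\partial_{-k})$ and $i\sqrt{k/\beta}\,(\partial_k-\partial_{-k})$. This proves (\ref{eq:R}).\hfill$\square$

\bigskip\noindent{\it Proof of Lemma \ref{L:BO}}:
(a) Let $g$ be a complex trigonometric polynomial with $g_0=0$. Denote by $g_+$ and $g_-$ its parts spanned by $e^{ikx}$ with $k>0$ and $k<0$, respectively. The identity of \cite{BO}, in the form given by \cite{BW}, states that
$$\E_1e^{\mu(g)}=e^{\Gamma(g)}\det(I-H_+H_-)\,.$$
Here $H_\pm$ are the Hankel operators with entries $c^\pm_{n+j+l+1}$, $j,l\ge0$, and
$$
c_l^\pm:=\frac1{2\pi}\int_\T\exp\big\{\mp(g_+-g_-)(x)\mp ilx\big\}\,dx\,.
$$
For $g=V_f+h$ we have $g_+-g_-=i\varphi+h_+-h_-$, where $\varphi$ is real and $\varphi'=n(f-1)$. We move the contour to $x\mp iy$ with $y:=c_1/w$ and a small constant $c_1\le1$. On this line $|h_+-h_-|\le e$. By Bernstein's inequality,
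$$\pm\operatorname{Im}\varphi(x\mp iy)=-y\varphi'(x)+O(y^2wn)\,.$$
Since $f\ge\rho/2$, it follows for small $c_1$ that
$$|c_l^\pm|\le C\exp\{-y(l-n)-yn\rho/4\}\,,\qquad l>n\,.$$
So the trace norm of $H_+H_-$ is at most $\|H_+\|_F\|H_-\|_F\le Cw^2e^{-cn/w}$. As $n/w\ge c\log^4n$, this proves (a).

(b) By (a), $\E_fe^{\nu(h)}=e^{\Gamma(h)}\{1+O(\epsilon_n)\}$, and $e^{\Gamma(h)}$ is the expectation of $\exp(\sum_kh_{-k}q_k)$ under $\gamma$. The Wick monomials $P_\alpha:=\prod_k(A_k^*)^{\alpha_k}1$ of Appendix \ref{AppA} have the generating function
$$
\sum_\alpha\frac{t^\alpha}{\alpha!}P_\alpha=\exp\Big(\sum_kt_kq_k-\sum_{k\ge1}kt_kt_{-k}\Big)\,,\qquad t=(t_k)_{0<|k|\le w}\,.
$$
Multiply this function at $t$ by its complex conjugate at $t'$, where $|t_k|,|t_k'|\le1/(4w)$. Under $\gamma$ the product has the expectation $\exp(\sum_k|k|t_k\overline{t_k'})=O(1)$. Under $\PP_f$ its expectation differs from this by $O(\epsilon_n)$. Put $d:=N+1$. For $|\alpha|,|\alpha'|\le d$, Cauchy's estimates give
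$$
\big|\E_fP_\alpha\overline{P_{\alpha'}}-\E_\gamma P_\alpha\overline{P_{\alpha'}}\big|\le C\epsilon_n\,(d!)^2(4w)^{2d}\,.
$$
There are at most $(2w+1)^d$ such monomials. They are orthogonal in $L_2(\gamma)$ and have norms at least one. Hence
$$\E_f|P|^2\le\big(1+C\epsilon_n\,n^{5d}\big)\,\E_\gamma|P|^2\,,$$
and $\epsilon_nn^{5d}\le\exp(-c\log^4n+C\log^3n)\to0$.\hfill$\square$

\begin{thebibliography}{99}\small

\bibitem[Angst et~al.(2024)]{AHMP} Angst, J., Herry, R., Malicet, D. and Poly, G. (2024). Sharp total variation rates of convergence for fluctuations of linear statistics of $\beta$-ensembles. arXiv preprint.

\bibitem[Bally and Caramellino(2014)]{BC} Bally, V. and Caramellino, L. (2014). On the distances between probability density functions. {\it Electron. J. Probab.} {\bf 19}.

\bibitem[Basor and Widom(2000)]{BW} Basor, E. L. and Widom, H. (2000). On a Toeplitz determinant identity of Borodin and Okounkov. {\it Integral Equations Operator Theory} {\bf 37} 397--401.

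\bibitem[Bekerman et~al.(2015)]{BFG} Bekerman, F., Figalli, A. and Guionnet, A. (2015). Transport maps for $\beta$-matrix models and universality. {\it Comm. Math. Phys.} {\bf 338} 589--619.

\bibitem[Bekerman et~al.(2018)]{BLS} Bekerman, F., Lebl\'e, T. and Serfaty, S. (2018). CLT for fluctuations of $\beta$-ensembles with general potential. {\it Electron. J. Probab.} {\bf 23}.

\bibitem[Borodin and Okounkov(2000)]{BO} Borodin, A. and Okounkov, A. (2000). A Fredholm determinant formula for Toeplitz determinants. {\it Integral Equations Operator Theory} {\bf 37} 386--396.

\bibitem[Brown et~al.(2004)]{BCLZ} Brown, L. D., Carter, A. V., Low, M. G. and Zhang, C.-H. (2004). Equivalence theory for density estimation, Poisson processes and Gaussian white noise with drift. {\it Ann. Statist.} {\bf 32} 2074--2097.

\bibitem[Brown and Low(1996)]{BL} Brown, L. D. and Low, M. G. (1996). Asymptotic equivalence of nonparametric regression and white noise. {\it Ann. Statist.} {\bf 24} 2384--2398.

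\bibitem[Brown and Zhang(1998)]{BZ} Brown, L. D. and Zhang, C.-H. (1998). Asymptotic nonequivalence of nonparametric experiments when the smoothness index is 1/2. {\it Ann. Statist.} {\bf 26} 279--287.

\bibitem[Butucea et~al.(2024)]{BMR} Butucea, C., Meister, A. and Rohde, A. (2024). Asymptotic equivalence of locally stationary processes and bivariate Gaussian white noise. arXiv preprint.

\bibitem[Chhaibi and Najnudel(2019)]{CN} Chhaibi, R. and Najnudel, J. (2019). On the circle, $GMC^\gamma=\varprojlim C\beta E_n$ for $\gamma=\sqrt{2/\beta}$, $(\gamma\le1)$. arXiv:1904.00578.

\bibitem[Dalalyan and Rei\ss(2007)]{DR} Dalalyan, A. and Rei\ss, M. (2007). Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. {\it Probab. Theory Related Fields} {\bf 137} 25--47.

\bibitem[Golubev et~al.(2010)]{GNZ} Golubev, G. K., Nussbaum, M. and Zhou, H. H. (2010). Asymptotic equivalence of spectral density estimation and Gaussian white noise. {\it Ann. Statist.} {\bf 38} 181--214.

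\bibitem[G\"otze(1991)]{Gotze} G\"otze, F. (1991). On the rate of convergence in the multivariate CLT. {\it Ann. Probab.} {\bf 19} 724--739.

\bibitem[Haldane(1981)]{Haldane} Haldane, F. D. M. (1981). Effective harmonic-fluid approach to low-energy properties of one-dimensional quantum fluids. {\it Phys. Rev. Lett.} {\bf 47} 1840--1843.

\bibitem[Jiang and Matsumoto(2015)]{JM} Jiang, T. and Matsumoto, S. (2015). Moments of traces of circular beta-ensembles. {\it Ann. Probab.} {\bf 43} 3279--3336.

\bibitem[Jirak et~al.(2026)]{JMR} Jirak, M., Meister, A. and Rohde, A. (2026). Asymptotic equivalence for nonparametric additive regression. arXiv:2602.10274.

\bibitem[Johansson(1988)]{J88} Johansson, K. (1988). On Szeg\H{o}'s asymptotic formula for Toeplitz determinants and generalizations. {\it Bull. Sci. Math.} {\bf 112} 257--304.

\bibitem[Johansson(1998)]{J98} Johansson, K. (1998). On fluctuations of eigenvalues of random Hermitian matrices. {\it Duke Math. J.} {\bf 91} 151--204.

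\bibitem[Johansson and Lambert(2021)]{JL} Johansson, K. and Lambert, G. (2021). Multivariate normal approximation for traces of random unitary matrices. {\it Ann. Probab.} {\bf 49} 2961--3010.

\bibitem[Killip and Nenciu(2004)]{KN} Killip, R. and Nenciu, I. (2004). Matrix models for circular ensembles. {\it Int. Math. Res. Not.} {\bf 2004} 2665--2701.

\bibitem[Killip and Stoiciu(2009)]{KS} Killip, R. and Stoiciu, M. (2009). Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. {\it Duke Math. J.} {\bf 146} 361--399.

\bibitem[Lambert et~al.(2019)]{LLW} Lambert, G., Ledoux, M. and Webb, C. (2019). Quantitative normal approximation of linear statistics of $\beta$-ensembles. {\it Ann. Probab.} {\bf 47} 2619--2685.

\bibitem[Le~Cam(1964)]{LeCam} Le~Cam, L. (1964). Sufficiency and approximate sufficiency. {\it Ann. Math. Statist.} {\bf 35} 1419--1455.

\bibitem[Ledoux et~al.(2015)]{LNP} Ledoux, M., Nourdin, I. and Peccati, G. (2015). Stein's method, logarithmic Sobolev and transport inequalities. {\it Geom. Funct. Anal.} {\bf 25} 256--306.

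\bibitem[Najnudel and Vir\'ag(2021)]{NV} Najnudel, J. and Vir\'ag, B. (2021). Uniform point variance bounds in classical beta ensembles. {\it Random Matrices Theory Appl.} {\bf 10}.

\bibitem[Nussbaum(1996)]{Nussbaum} Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian white noise. {\it Ann. Statist.} {\bf 24} 2399--2430.

\bibitem[Nussbaum and Szko\l a(2025)]{NS} Nussbaum, M. and Szko\l a, A. (2025). Asymptotic inference in a stationary quantum time series. arXiv:2512.01026.

\bibitem[Ray and Schmidt-Hieber(2018)]{RSH} Ray, K. and Schmidt-Hieber, J. (2018). The Le Cam distance between density estimation, Poisson processes and Gaussian white noise. {\it Math. Stat. Learn.} {\bf 1} 101--170.

\bibitem[Rei\ss(2008)]{Reiss} Rei\ss, M. (2008). Asymptotic equivalence for nonparametric regression with multivariate and random design. {\it Ann. Statist.} {\bf 36} 1957--1982.

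\bibitem[Shcherbina(2014)]{Shch} Shcherbina, M. (2014). Change of variables as a method to study general $\beta$-models: bulk universality. {\it J. Math. Phys.} {\bf 55} 043504.

\bibitem[Webb(2016)]{Webb} Webb, C. (2016). Linear statistics of the circular $\beta$-ensemble, Stein's method, and circular Dyson Brownian motion. {\it Electron. J. Probab.} {\bf 21}.

\end{thebibliography}

\end{document}
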